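# A short proof of the Martin–Migliore extension of Dubreil's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Migliore bounded the number of generators of the ideal of a projective scheme in terms of its initial degree and the Koszul homology of its deficiency modules. We give a one-page proof by counting generators over a polynomial ring in one variable. It uses no spectral sequences, syzygy modules or duality, and it does not assume Dubreil's theorem. It applies to every nonzero homogeneous ideal and gives a sharper bound.

## 1. Introduction

Let $k$ be an infinite field, let $S=k[x_0,\dots,x_n]$ with $n\ge1$, and let $\mathfrak m=(x_0,\dots,x_n)$. Write $\nu(M)$ for the least number of generators of an $S$-module $M$. For a sheaf $\mathcal F$ on $\mathbb P^n$, put $H^i_*(\mathcal F)=\bigoplus_d H^i(\mathbb P^n,\mathcal F(d))$.

Let $I\neq0$ be a homogeneous ideal, and let $\alpha(I)$ be the least degree of a nonzero form in $I$. Put
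$$D^0=H^0_*(\widetilde I)/I=I^{\rm sat}/I,\qquad D^i=H^i_*(\widetilde I)\quad(i\ge1).$$
For linear forms $L=L_1,\dots,L_{n-1}$, let $J$ be the ideal they generate, and let $H_p(L;M)$ denote Koszul homology.

### Known results

Dubreil's theorem says that $\nu(I)\le\alpha(I)+1$ when $S$ has two variables [Du, DGM]. Migliore [Mi, Corollary 3.3] proved that
$$\nu(I)\le\alpha(I)+1+\nu(0:_{D^1}J)$$
when $I$ is the saturated ideal of a subscheme of $\mathbb P^3$ of codimension at least two and $L$ is general. The main theorem of Martin and Migliore treats every $\mathbb P^n$.

**Theorem** ([MM, Theorem 2.5]). *Let $k$ be algebraically closed, and let $I\ne0$ be the saturated ideal of a locally Cohen–Macaulay, equidimensional subscheme of $\mathbb P^n$. For general $L$,*
$$\nu(I)\le\alpha(I)+1+\sum_{i=1}^{n-2}\dim_k H_{i+1}(L;D^i).\tag{1}$$

Their proof applies Dubreil's theorem to $(I+J)/J$. It then estimates $(I\cap J)/IJ$ by an inductive analysis of the cohomology of the syzygy modules of $J$ tensored with $I$ [MM, Theorem 1.1]. A separate induction shows that the bound is finite [MM, Proposition 2.4].

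The simplest earlier proof that I know is Schenzel's [Sch, Corollary 4.3]. It covers all homogeneous ideals of height at least two, with an extra term for $i=0$. It uses:

- a spectral sequence for iterated Koszul homology [Sch, Lemma 2.1];
- Dubreil's theorem;
- the two spectral sequences of a Čech–Koszul double complex [Sch, Lemma 3.5];
- for finiteness, local duality and "strongly generic" linear forms [Sch, Theorem 3.4].

### What is new

Given a nonzero linear form $t$, let $\nu_t(M)\in\mathbb N\cup\{\infty\}$ be the least number of generators of $M$ as a module over the subring $k[t]$. Clearly
$$\nu(M)\le\nu_t(M)\le\dim_kM.$$

**Theorem 1.** *Let $I\subseteq S$ be any nonzero homogeneous ideal. For general $L$ and a further general linear form $t$,*
$$\nu(I)\le\alpha(I)+1+\sum_{i=0}^{n-2}\nu_t\bigl(H_{i+1}(L;D^i)\bigr).\tag{2}$$
*The modules in the sum are finite-dimensional over $k$.*

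Since $\nu_t\le\dim_k$, and $D^0=0$ for saturated $I$, this contains both (1) and Schenzel's extension of it.

The main contribution is the proof, which rests on two observations.

1. Over $k[t]$, passing to a submodule cannot increase the number of generators. The resulting inequality produces both the term $\alpha(I)$ and the cohomological terms. This removes Dubreil's theorem and the first spectral sequence.
2. If the Čech complex is formed from the $L_j$ themselves, each localized term has zero Koszul homology. This removes the double complex and its two spectral sequences.

The replacement of $\dim_k$ by $\nu_t$ also appears to be new. It is a step toward the wish, expressed in [MM, Remark 2.7], to count generators instead of dimensions.

**Credit.** Restriction to a general line comes from [Mi, MM], and the comparison of Čech and Koszul complexes in this problem comes from [Sch]. Step 2 below is ordinary dimension shifting; with $\dim_k$ in place of $\nu_t$, its conclusion is a case of [Sch, Corollary 3.6]. Counting over a principal ideal domain is a classical way to bound the number of generators of ideals in dimension one; see [Sa] for such bounds. Gunston [Gu, Chapter 4] sharpens other generator bounds using the Dilworth number, which also lies between $\nu$ and length.

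## 2. Tools

We use the following basic properties of Koszul homology [BH, §1.6]. They hold for all $S$-modules, finitely generated or not.

- $H_0(L;M)=M/JM$, and $H_p(L;M)=0$ for $p\ge n$.
- A short exact sequence of modules gives a long exact sequence of Koszul homology.
- $J$ annihilates every $H_p(L;M)$. Hence, if some $L_j$ acts bijectively on $M$, all $H_p(L;M)$ vanish.

We also use three textbook facts about cohomology.

- On a projective scheme, the Čech complex of an affine open cover computes quasi-coherent cohomology [Ha, III.4.5].
- $H^0_*(\mathcal O_{\mathbb P^n})=S$, and $H^i_*(\mathcal O_{\mathbb P^n})=0$ for $0<i<n$ [Ha, III.5.1].
- The local cohomology modules $H^i_{\mathfrak m}(S/I)$ are Artinian [BS, Theorem 7.1.3, applied at $\mathfrak m$]. This is needed only for the finiteness assertion.

**Lemma.** *If $X\to Y\to Z$ is a sequence of $S$-modules that is exact at $Y$, then*
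$$\nu_t(Y)\le\nu_t(X)+\nu_t(Z).$$

*Proof.* Since $k[t]$ is a principal ideal domain, every submodule of $k[t]^r$ is free of rank at most $r$. So every $k[t]$-submodule of $Z$, in particular the image of $Y$, needs at most $\nu_t(Z)$ generators. Lift these generators to $Y$ and add the images of generators of $X$. ∎

## 3. Proof of Theorem 1

**Setup.** Dividing $I$ by the greatest common divisor of its elements gives an isomorphic module, up to a shift, and does not increase $\alpha(I)$. So we may assume that this divisor is $1$. The case $I=S$ is trivial. Otherwise $I$ has height at least two, so $V=\operatorname{Proj}A$, where $A=S/I$, has dimension at most $n-2$.

Fix a nonzero form $f\in I$ of degree $\alpha=\alpha(I)$. General forms $L$ define a line that misses $V$ and on which $f$ does not vanish identically. For general $t$ we can write $S/J=k[t,u]$, where $t$ does not divide the image of $f$. These are the only genericity conditions we need.

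**Step 1: the term $\alpha+1$.** In the image of $f$ in $k[t,u]$, the coefficient of $u^\alpha$ is nonzero. Hence $1,u,\dots,u^{\alpha-1}$ generate $S/(fS+J)$ over $k[t]$.

The sequence $0\to I/fS\to S/fS\to A\to0$ gives an exact sequence
$$H_1(L;A)\longrightarrow I/(fS+JI)\longrightarrow S/(fS+J).\tag{3}$$
The middle module surjects onto $I/(fS+\mathfrak mI)$. This quotient is killed by $t$, and has dimension at least $\nu(I)-1$ by Nakayama's lemma. The Lemma therefore gives
$$\nu(I)\le\alpha+1+\nu_t\bigl(H_1(L;A)\bigr).\tag{4}$$
If $n=1$, the last term is zero and we have proved Dubreil's theorem. Assume from now on that $n\ge2$.

**Step 2: the cohomological terms.** Consider the Čech complex
$$C^\bullet:\qquad 0\to A\to\bigoplus_jA_{L_j}\to\bigoplus_{j<l}A_{L_jL_l}\to\cdots\to A_{L_1\cdots L_{n-1}}\to0,$$
with $C^0=A$. Since the line misses $V$, the affine open sets $V\cap\{L_j\ne0\}$ cover $V$. Thus $C^1\to C^2\to\cdots$ computes the modules $H^q_*(\mathcal O_V)$. The sequence $0\to\widetilde I\to\mathcal O_{\mathbb P^n}\to\mathcal O_V\to0$ gives an exact sequence
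$$0\to D^0\to A\to H^0_*(\mathcal O_V)\to D^1\to0$$
and isomorphisms $H^{i-1}_*(\mathcal O_V)\cong D^i$ for $2\le i\le n-1$. Hence $H^i(C^\bullet)\cong D^i$ for $0\le i\le n-1$.

Let $B^i\subseteq C^i$ be the coboundaries, and put
$$T_i=H_{i+1}(L;C^i/B^i).$$
Then $T_0=H_1(L;A)$. Also $T_{n-1}=0$, because $L$ has only $n-1$ elements. For $0\le i\le n-2$ we have exact sequences
$$0\to D^i\to C^i/B^i\to B^{i+1}\to0,$$
$$0\to B^{i+1}\to C^{i+1}\to C^{i+1}/B^{i+1}\to0.$$
On each summand of $C^{i+1}$ some $L_j$ acts bijectively, so $C^{i+1}$ has zero Koszul homology. The second sequence therefore gives $H_{i+1}(L;B^{i+1})\cong T_{i+1}$. The first then gives an exact sequence
$$H_{i+1}(L;D^i)\longrightarrow T_i\longrightarrow T_{i+1}.\tag{5}$$
Applying the Lemma to (5) for $i=0,\dots,n-2$ in turn, we obtain
$$\nu_t(T_0)\le\sum_{i=0}^{n-2}\nu_t\bigl(H_{i+1}(L;D^i)\bigr).$$
Together with (4), this proves (2).

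**Finiteness.** For $i\le n-1$, the module $D^i$ is the local cohomology module $H^i_{\mathfrak m}(A)$, so it is Artinian. Each $H_p(L;D^i)$ is a subquotient of a finite direct sum of copies of $D^i$, and so is Artinian too. It is killed by $I+J$, which contains a power of $\mathfrak m$. Hence it is finite-dimensional. ∎

## 4. Remarks on the bound

These remarks are not needed for the proof. We keep the notation of Section 3.

**4.1. Migliore's bound.** The proof of the Lemma also shows that $\nu(Y)\le\nu(X)+\nu_t(Z)$. Applied to (3), this gives $\nu(I)\le\alpha+1+\nu(T_0)$, which is [Sch, Theorem 4.1].

Suppose that $I$ is saturated and $n\ge3$. Then $A\cong B^1$, so $T_0\cong T_1$. Applying the same variant of the Lemma to (5) with $i=1$ gives
$$\nu(I)\le\alpha(I)+1+\nu\bigl(H_2(L;D^1)\bigr)+\sum_{i=2}^{n-2}\nu_t\bigl(H_{i+1}(L;D^i)\bigr).$$
For $n=3$ this is exactly Migliore's bound. I do not claim that $\nu$ can replace $\nu_t$ in every term.

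**4.2. The gain over (1) can be large.** Let $n=3$, and let $I=(f,g,h)$ be a complete intersection of three forms of degree $a$. Then $V$ is finite, so $H^2(C^\bullet)=0$ and $B^2=C^2$. The sequences of Step 2 give $H_2(L;D^1)\cong T_1\cong T_0$.

The module $T_0\cong H_1(g,h;S/(fS+J))$ is a subquotient of $(S/(fS+J))^2$, so $\nu_t(T_0)\le2a$. For general $L$, the module $T_0$ is also the kernel of $L_2$ on the finite-dimensional space $A/L_1A$. Therefore
$$\dim_kT_0=\dim_kA/JA\ge\binom{a+1}2.$$
The right side of (2) is thus at most $3a+1$, while the right side of (1) is at least $\binom{a+2}2$.

**4.3. The later terms cannot be dropped.** Corollary 4.2 in the arXiv version of [Sch] states a bound that keeps only the term $i=\operatorname{depth}A$. The isomorphism used there is supplied by [Sch, Corollary 3.7] when $A$ is Cohen–Macaulay or has depth $n-2$, and some such hypothesis is needed. For
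$$I=(x^2,xy,xz,y^2,yz,z^3,z^2w)\subset k[x,y,z,w]$$
we have $D^0=(x,y,z)^2/I\cong k$, so $H_1(L;D^0)\cong k^2$. Keeping only this term would give the bound $2+1+2=5$, whereas $\nu(I)=7$.

## Appendix. The technical theorem of Martin and Migliore

Section 3 bypasses [MM, Theorem 1.1]. Since that result has other uses, we give it a direct proof as well. The induction in [MM] is replaced by one computation of global sections. The last paragraph of the proof is as in [MM].

Let $I$ and $\mathfrak b$ be the saturated ideals of disjoint subschemes of $\mathbb P^n$. Let
$$\cdots\xrightarrow{\phi_2}F_1\xrightarrow{\phi_1}F_0\to\mathfrak b\to0$$
be a minimal graded free resolution. Factor $\phi_i$ through its image as $F_i\xrightarrow{\eta_i}K_i\xrightarrow{\psi_i}F_{i-1}$. For a graded map $g\colon M\to N$, let
$$g^j\colon H^j_*(\widetilde{M\otimes I})\to H^j_*(\widetilde{N\otimes I})$$
be the induced map.

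**Theorem 2** ([MM, Theorem 1.1]). *For all $i,j\ge1$ there is an isomorphism $\ker\psi_i^1\cong\operatorname{Tor}_i^S(S/I,S/\mathfrak b)$, and there is an exact sequence*
$$0\to\operatorname{im}\psi_{i+1}^j\to\ker\phi_i^j\to\ker\psi_i^j\to\ker\psi_{i+1}^{j+1}\to\operatorname{coker}\phi_i^j\to\operatorname{coker}\psi_i^j\to0.$$

*Proof.* Put $K_0=\mathfrak b$, $F_{-1}=S$ and $K_{-1}=S/\mathfrak b$, so that $0\to K_i\to F_{i-1}\to K_{i-1}\to0$ is exact for all $i\ge0$. At each point of $\mathbb P^n$, either $\widetilde I$ is free or $\widetilde{S/\mathfrak b}$ vanishes. In the second case all these sequences split at that point. Hence the sequences of sheaves
$$0\to\widetilde{K_i\otimes I}\to\widetilde{F_{i-1}\otimes I}\to\widetilde{K_{i-1}\otimes I}\to0\qquad(E_i)$$
are exact.

Since $I$ is saturated, $H^0_*(\widetilde{F\otimes I})=IF$ for every finitely generated graded free module $F$. We claim that
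$$H^0_*(\widetilde{K_{i-1}\otimes I})=K_{i-1}\cap IF_{i-2}\qquad(i\ge1).$$
For $i\ge2$, left exactness applied to $(E_{i-1})$ and $(E_{i-2})$ identifies the left side with $\ker(IF_{i-2}\to IF_{i-3})$, which is the right side. For $i=1$, disjointness gives $\widetilde{\mathfrak b\otimes I}=\widetilde{\mathfrak b\cap I}$, and $\mathfrak b\cap I$ is saturated. This proves the claim.

The cohomology sequence of $(E_i)$ now gives
$$\ker\psi_i^1\cong\frac{K_{i-1}\cap IF_{i-2}}{IK_{i-1}}\cong\operatorname{Tor}_1^S(S/I,K_{i-2})\cong\operatorname{Tor}_i^S(S/I,S/\mathfrak b).$$

Finally, the cohomology sequence of $(E_{i+1})$ gives $\ker\eta_i^j=\operatorname{im}\psi_{i+1}^j$ and $\operatorname{coker}\eta_i^j\cong\ker\psi_{i+1}^{j+1}$. With these identifications, the six-term sequence is the kernel–cokernel sequence of the composite $\phi_i^j=\psi_i^j\circ\eta_i^j$. ∎

## References

Results in [MM] and [Sch] are numbered as in the arXiv versions.

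- **[BH]** W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.
- **[BS]** M. Brodmann and R. Y. Sharp, *Local Cohomology*, Cambridge University Press, 1998.
- **[DGM]** E. D. Davis, A. V. Geramita and P. Maroscia, Perfect homogeneous ideals: Dubreil's theorems revisited, *Bull. Sci. Math.* (2) 108 (1984), 143–185.
- **[Du]** P. Dubreil, Sur quelques propriétés des systèmes de points dans le plan et des courbes gauches algébriques, *Bull. Soc. Math. France* 61 (1933), 258–283.
- **[Gu]** T. K. Gunston, *Cohomological Degrees, Dilworth Numbers and Linear Resolution*, Ph.D. thesis, Rutgers University, 1998; arXiv:1008.3711.
- **[Ha]** R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- **[Mi]** J. C. Migliore, Submodules of the deficiency module, *J. London Math. Soc.* (2) 48 (1993), 396–414.
- **[MM]** H. M. Martin and J. C. Migliore, Submodules of the deficiency modules and an extension of Dubreil's theorem, *J. London Math. Soc.* (2) 56 (1997), 463–476; arXiv:alg-geom/9410027.
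- **[Sa]** J. D. Sally, *Numbers of Generators of Ideals in Local Rings*, Marcel Dekker, 1978.
- **[Sch]** P. Schenzel, Applications of Koszul homology to numbers of generators and syzygies, *J. Pure Appl. Algebra* 114 (1997), 287–303; arXiv:alg-geom/9512008.
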